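\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Fwd}{\mathsf{Fwd}}
\newcommand{\Bwd}{\mathsf{Bwd}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Sandpiles on Ferrers graphs]{Sandpiles on Ferrers graphs --- Free decorations, a cyclic lemma and the group of recurrent configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dukes, Selig, Smith and Steingr\'imsson encoded the recurrent sandpile configurations of a Ferrers graph, with the top row as sink, by EW-tableaux carrying decorations whose bounds depend on the tableau. We give a classification that needs no tableau. For every sink, the recurrent configurations correspond to decorations of the empty diagram, bounded only by the lengths of its rows and columns. The bijection is explicit in both directions and turns sandpile addition into addition with carries. We also obtain a cyclic lemma for all shapes and a closed formula for the sandpile group. The results hold for all thread blocks, which include the connected threshold graphs, and we prove that the classification extends to no other graph.
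\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the recurrent configurations of the Abelian sandpile model (ASM) on a Ferrers graph with an arbitrary sink, both as a set and as a group.

Our starting point is the classification of Dukes, Selig, Smith and Steingr\'imsson \cite[Theorem~4.12]{dsss}. They take the top row of the diagram as the sink and represent a recurrent configuration by a pair $(T,a)$. Here $T$ is an EW-tableau, a 0/1-filling of the diagram subject to pattern conditions, and $a$ assigns to each non-sink row or column $v$ an integer $0\le a_v<\nu_v(T)$. The bounds $\nu_v(T)$ are read from a second tableau derived from $T$. The same authors later treated permutation graphs with any sink, by means of spanning trees \cite{dsss2}. Both classifications record the course of Dhar's burning algorithm. Neither describes the sum of two recurrent configurations, or displays the product formula for their number that Ehrenborg and van Willigenburg \cite{evw} found for Ferrers graphs.

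We show that decorations alone suffice. Give every row and column $v$, other than the top row and the leftmost column, a non-negative integer $a_v$ smaller than its length, with no further condition. Theorem~\ref{thm:main} is a bijection between these \emph{free decorations} and the recurrent configurations, for any sink. The decoration of a configuration is found in one pass along the border of the diagram. So is the decoration of a sum. The inverse map takes at most one pass for each row and column. When the top row is the sink and there are $m$ rows, we find that each toppling class contains exactly $m$ stable configurations, of which the one with the most grains is the recurrent one. A cyclic lemma of this kind was known for rectangular diagrams \cite{addl}.

We then decompose the group of recurrent configurations into cyclic factors, with explicit generators (Theorem~\ref{thm:group}). The proofs apply to \emph{thread blocks}, in which a vertex may be a row and a column at once. In particular they give the sandpile group of every connected threshold graph, which Christianson and Reiner \cite{chr} determined under a genericity hypothesis. To our knowledge the group had not been determined in general for either Ferrers graphs or threshold graphs.

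Finally, the range of the classification is exact. Suppose that a box of configurations, with at most one side of size~$1$, meets each toppling class of a connected graph once. Then the graph is a thread block and the box is ours (Theorem~\ref{thm:converse}).

Section~\ref{sec:defs} sets up notation and reviews earlier work. Section~\ref{sec:class} contains the classification and the cyclic lemma, and Section~\ref{sec:group} the structure of the group. In Section~\ref{sec:converse} we prove the converse, and show that a weaker form of the classification holds for all distance-hereditary graphs.

\section{Definitions and Background}\label{sec:defs}

All graphs are finite, simple and connected, with at least two vertices. We write $N(v)$ for the set of neighbors of $v$ and $d_v$ for its degree. Intervals are intervals of integers. For a statement $\mathcal P$, the symbol $[\mathcal P]$ is $1$ if $\mathcal P$ holds and $0$ otherwise.

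\subsection{Ferrers graphs and thread blocks}

\begin{definition}\label{def:thread}
Let $V=[0,n]=R\cup C$, where $0\notin C$ and $n\notin R$. The \emph{thread block} with \emph{rows} $R$ and \emph{columns} $C$ is the graph on $V$ in which $i<j$ are adjacent exactly when $i\in R$ and $j\in C$. Each vertex has one of three \emph{types}: a \emph{pure row} lies in $R\setminus C$, a \emph{pure column} in $C\setminus R$, and a \emph{mixed} vertex in $R\cap C$. We put $m=|R|=d_n$, $\ell=|C|=d_0$ and
\[
w_v=d_v+[v\text{ is mixed}]\qquad(0<v<n).
\]
\end{definition}

The thread blocks without mixed vertices are the Ferrers graphs, labeled along the south-east border of the diagram as in \cite{dsss}. For these, $0$ is the top row, $n$ is the leftmost column and $w_v$ is the number of cells in row or column~$v$. The thread blocks with $R=[0,n-1]$ are the connected threshold graphs. The name comes from Adler, Farley and Proskurowski \cite{afp}, following Ganian \cite{ganian}.

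\begin{example}\label{ex:shape}
We borrow the running example of \cite{dsss}, the diagram of shape $(5,3,3,2)$. It has $R=\{0,3,4,6\}$, $C=\{1,2,5,7,8\}$ and $(w_1,\dots,w_7)=(1,1,3,3,3,2,4)$.
\end{example}

The \emph{Laplacian} of a graph is given by $(Lf)_v=\sum_{u\in N(v)}(f_v-f_u)$. Here $f$ may take values in any abelian group. On a thread block we call the space between $q$ and $q+1$ the \emph{gap} $q$, for $0\le q<n$, and set
\[
X_q(f)=\sum_{i\in R,\ i\le q}f_i,\qquad Y_q(f)=\sum_{j\in C,\ j>q}f_j .
\]
For $0<v<n$ we have
\begin{equation}\label{eq:step}
X_v(f)=X_{v-1}(f)+[v\in R]f_v,\qquad Y_v(f)=Y_{v-1}(f)-[v\in C]f_v .
\end{equation}
Hence the expression
\begin{equation}\label{eq:Z}
Z_v(f)=[v\in C]\,X_q(f)+[v\in R]\,Y_q(f)
\end{equation}
has the same value for $q=v-1$ and for $q=v$. It is the sum of $f$ over $N(v)$, plus $f_v$ if $v$ is mixed. Therefore
\begin{equation}\label{eq:L}
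\begin{gathered}
(Lf)_v=w_vf_v-Z_v(f)\qquad(0<v<n),\\
(Lf)_0=\ell f_0-Y_0(f),\qquad (Lf)_n=mf_n-X_{n-1}(f).
\end{gathered}
\end{equation}

\subsection{The sandpile model and its group}

Let $G$ be a graph on $V$, and fix a \emph{sink} $s\in V$. A \emph{configuration} $c$ places $c_v\ge0$ grains on each $v\ne s$. Its \emph{weight} $|c|$ is the total number of grains, and it is \emph{stable} if $c_v<d_v$ for all $v\neq s$. A vertex \emph{topples} by passing a grain to each neighbor. By Dhar's burning criterion \cite{dhar}, which may be taken as the definition here, a stable $c$ is \emph{recurrent} if and only if it has a \emph{burning order}. This is a listing $v_0=s,v_1,\dots,v_n$ of $V$ such that
\begin{equation}\label{eq:burn}
c_{v_i}+\big|N(v_i)\cap\{v_0,\dots,v_{i-1}\}\big|\ \ge\ d_{v_i}\qquad(1\le i\le n).
\end{equation}
We write $\Rec_s(G)$ for the set of recurrent configurations.

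Two vectors in $\ZZ^V$ are \emph{equivalent} if their difference lies in $L\ZZ^V$. The classes of vectors with sum zero form the \emph{sandpile group} $K(G)$. We always identify a configuration $c$ with the vector of sum zero obtained by putting $c_s=-|c|$. We use the following standard fact (see \cite{dhar,cori}).

\begin{prop}\label{prop:dhar}
Every class in $K(G)$ contains exactly one element of $\Rec_s(G)$. Adding two recurrent configurations and toppling until the result is stable corresponds to addition in $K(G)$.
\end{prop}

For arbitrary graphs, Majumdar and Dhar \cite{md} matched recurrent configurations with spanning trees. Besides \cite{dsss,dsss2}, the results for special families that are closest to ours are the following.
\begin{itemize}
\item On complete graphs, recurrent configurations correspond to parking functions \cite{cori}. Pollak's rotation argument for these (see \cite{fr}) is the model for Section~\ref{sec:class}.
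\item On complete bipartite graphs, sorted recurrent configurations correspond to parallelogram polyominoes \cite{dlb}, and Aval, D'Adderio, Dukes and Le Borgne \cite{addl} proved a cyclic lemma for them. Derycke, Dukes and Le Borgne \cite{ddl} proved one for complete split graphs.
\item The \emph{order} of $K(G)$ is known to be $w_1\cdots w_{n-1}$ for threshold graphs \cite{merris} and Ferrers graphs \cite{evw}. Klee and Stamps \cite{ks} derived these formulas from rank-one perturbations of $L$. Go, Khwa, Luo and Stamps \cite{gkls} characterized the graphs for which such a perturbation is triangular, and extended the formula to them. The connected ones are the thread blocks. Lemma~\ref{lem:sweep} below can be viewed as a version of this triangularity over the integers.
\item The \emph{structure} of $K(G)$ is known for complete bipartite graphs \cite{lor}, complete multipartite graphs \cite{jnr}, and the threshold graphs called generic in \cite{chr}, where a conjecture is made for the remaining threshold graphs.
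\end{itemize}

\section{Mapping recurrent configurations to free decorations}\label{sec:class}

In this section and the next, $G$ is a thread block on $[0,n]$.

\subsection{Sweeps}

Call $D\in\ZZ^V$ \emph{boxed} if $0\le D_v<w_v$ for all $0<v<n$. Nothing is required of $D_0$ and $D_n$. A sweep makes a vector boxed while prescribing one of these two entries.

\begin{definition}\label{def:sweep}
Let $D\in\ZZ^V$ and $t\in\ZZ$. The \emph{backward sweep} $E=\Bwd_t(D)$ is computed as follows. Put $E_n=t$ and $(x,y)=(t-D_n,0)$. For $v=n-1,\dots,1$ in turn, divide with remainder,
\begin{equation}\label{eq:div}
D_v+[v\in C]\,x+[v\in R]\,y=w_vf_v+E_v,\qquad 0\le E_v<w_v,
\end{equation}
and then replace $(x,y)$ by $(x-[v\in R]f_v,\ y+[v\in C]f_v)$.

For the \emph{forward sweep} $E=\Fwd_t(D)$, put $E_0=t$ and $(x,y)=(0,t-D_0)$. For $v=1,\dots,n-1$ in turn, perform the division \eqref{eq:div}, and then replace $(x,y)$ by $(x+[v\in R]f_v,\ y-[v\in C]f_v)$.

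In both cases the one remaining entry of $E$ is chosen so that $E$ and $D$ have the same sum. We call $x$ and $y$ the \emph{carries}.
\end{definition}

\begin{example}\label{ex:sweep}
On the graph of Example~\ref{ex:shape}, with sink $0$, take the configuration $c=(0,0,1,2,1,1,0,3)$. The backward sweep with $t=0$ runs as follows, the carries being shown on arrival at $v$.
\[
\begin{array}{c|rrrrrrr}
v&7&6&5&4&3&2&1\\\hline
x&-3&-3&-3&-3&-3&-2&-2\\
y&0&-1&-1&-2&-2&-2&-4\\
f_v&-1&0&-1&0&-1&-2&-2\\
E_v&1&0&1&0&2&0&0
\end{array}
\]
Omitting the sink, we get $\Bwd_0(c)=(0,0,2,0,1,0,1,0)$.
\end{example}

\begin{lemma}\label{lem:sweep}
Among the boxed vectors equivalent to $D$, exactly one has last entry $t$, namely $\Bwd_t(D)$, and exactly one has first entry $t$, namely $\Fwd_t(D)$.
\end{lemma}

\begin{proof}
Since $L$ annihilates constants, any vector equivalent to $D$ can be written as $E=D-Lf$ with $f\in\ZZ^V$ and $f_n=0$. Then $Y_{n-1}(f)=0$, and by \eqref{eq:L} the condition $E_n=t$ says that $X_{n-1}(f)=t-D_n$. These are the initial carries of the backward sweep. Suppose that $E$ is boxed and that $(X_v(f),Y_v(f))$ are the carries on arrival at $v$. As $E_v=D_v+Z_v(f)-w_vf_v$, the numbers $f_v$ and $E_v$ must be the quotient and remainder in \eqref{eq:div}. By \eqref{eq:step}, the next carries are $(X_{v-1}(f),Y_{v-1}(f))$. By induction, and because equivalent vectors have the same sum, $E=\Bwd_t(D)$.

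Conversely, let $f_1,\dots,f_{n-1}$ be the quotients in the sweep, let $f_n=0$, and let $f_0$ be the final value of $x$. Then $X_0(f)$ is the final value of $x$ and $Y_{n-1}(f)$ is the initial value of $y$. By \eqref{eq:step}, the carries at each gap $q$ are $(X_q(f),Y_q(f))$, so \eqref{eq:L} gives $D-Lf=\Bwd_t(D)$.

The proof for $\Fwd_t$ is the mirror image, with $f_0=0$ and with $f_n$ the final value of $y$.
\end{proof}

\subsection{The classification}

Two more lemmas lead to the main theorem. The first deals with a sink in the middle of the order, by sweeping towards it from both ends.

\begin{lemma}\label{lem:splice}
Let $0<s<n$, $D\in\ZZ^V$ and $t,t'\in\ZZ$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some vector $E$ equivalent to $D$ has $E_0=t$, $E_n=t'$ and $0\le E_v<w_v$ for all $v\notin\{0,s,n\}$.
\item[(b)] $\Fwd_t(D)_s=\Bwd_{t'}(D)_s$.
\end{enumerate}
Any $E$ as in \textup{(a)} agrees with $\Fwd_t(D)$ before $s$ and with $\Bwd_{t'}(D)$ after $s$.
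\end{lemma}

\begin{proof}
Write $\Fwd_t(D)=D-Lg$ and $\Bwd_{t'}(D)=D-Lh$, with $g_0=0$.

Assume (a), and write $E=D-Lf$ with $f_0=0$. The induction in Lemma~\ref{lem:sweep}, run forwards and stopped on arrival at $s$, shows that $E$ agrees with $\Fwd_t(D)$ before $s$ and that $Z_s(f)=Z_s(g)$. By \eqref{eq:L}, $E_s\equiv\Fwd_t(D)_s\pmod{w_s}$. In the same way, $E$ agrees with $\Bwd_{t'}(D)$ after $s$ and $E_s\equiv\Bwd_{t'}(D)_s\pmod{w_s}$. The two numbers in (b) are thus congruent. Both lie in $[0,w_s)$, so they are equal.

Assume (b). Then $Z_s(g)\equiv Z_s(h)\pmod{w_s}$. Adding $1$ to every entry of $h$ adds $w_s$ to $Z_s(h)$, so we may suppose that $Z_s(g)=Z_s(h)$. Let $f$ agree with $g$ before $s$ and with $h$ after $s$, and choose $f_s\in\ZZ$ so that
\[
X_{s-1}(g)+[s\in R]f_s=X_s(h),\qquad Y_s(h)+[s\in C]f_s=Y_{s-1}(g).
\]
This is possible. If $s$ is pure, one of these equations is $Z_s(g)=Z_s(h)$ and the other determines $f_s$. If $s$ is mixed, $Z_s(g)=Z_s(h)$ says that both give the same value of $f_s$. Now $X_q$ and $Y_q$ take the same values on $f$ as on $g$ when $q<s$, and as on $h$ when $q\ge s$. By \eqref{eq:L}, $Lf$ agrees with $Lg$ before $s$ and with $Lh$ after $s$. So $E=D-Lf$ satisfies (a).
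\end{proof}

The second lemma recognizes the recurrent configuration in a class. Its weak form $|c'|\le|c|$ is standard and holds on every graph.

\begin{lemma}\label{lem:heavy}
Let $s$ be any vertex and $c\in\Rec_s(G)$. If $c'\ne c$ is a stable configuration equivalent to $c$, then $|c'|<|c|$.
\end{lemma}

\begin{proof}
Write $c'=c-Lf$ with $f_s=0$, and let $v_0,\dots,v_n$ be a burning order for~$c$. Suppose that the minimum of $f$ is negative, and let $v$ be the first vertex in this order at which it is attained. In
\[
c'_v=c_v+\sum_{u\in N(v)}(f_u-f_v)
\]
all summands are non-negative, and each neighbor preceding $v$ contributes at least~$1$. By \eqref{eq:burn} we get $c'_v\ge d_v$, a contradiction. Hence $f\ge0$, and comparing the entries at $s$ gives $|c|-|c'|=\sum_{u\in N(s)}f_u\ge0$.

Suppose that $|c|=|c'|$, so that $f$ vanishes on $N(s)$. By \eqref{eq:burn} and stability, $v_1\in N(s)$ and $c_{v_1}=d_{v_1}-1$. Since $c'_{v_1}=c_{v_1}+\sum_{u\in N(v_1)}f_u$ is less than $d_{v_1}$, the vector $f$ also vanishes on $N(v_1)$. Write $\{s,v_1\}=\{i,j\}$ with $i<j$, so that $i\in R$ and $j\in C$. Every edge $i'j'$, with $i'<j'$, has an end in $N(i)\cup N(j)$: if $i'<j$ then $i'\in N(j)$, and otherwise $j'>i$, so $j'\in N(i)$. Thus a vertex $v$ with $f_v>0$ would have $f=0$ on $N(v)$, giving $c'_v=c_v-d_vf_v<0$. So $f=0$ and $c'=c$, contrary to assumption.
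\end{proof}

\begin{definition}\label{def:dec}
The set of \emph{free decorations} of $G$ is
\[
\Dec(G)=[0,w_1)\times\dots\times[0,w_{n-1}).
\]
We identify $a\in\Dec(G)$ with the vector $(-\sum_va_v,\,a_1,\dots,a_{n-1},\,0)$. The \emph{sum with carries} of two decorations is $a\boxplus a'=\Bwd_0(a+a')$. The \emph{candidates} of $a$ for the sink $s$ are the following vectors of sum zero:
\begin{itemize}
\item if $s=0$, the vectors $\Bwd_{t'}(a)$ with $0\le t'<m$;
\item if $s=n$, the vectors $\Fwd_t(a)$ with $0\le t<\ell$;
\item if $0<s<n$, for each $0\le t<\ell$ and $0\le t'<m$ with $\Fwd_t(a)_s=\Bwd_{t'}(a)_s$, the vector that agrees with $\Fwd_t(a)$ before $s$ and with $\Bwd_{t'}(a)$ after $s$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be a thread block, for instance a Ferrers graph, and let $s$ be any vertex. Then
\[
\Bwd_0:\Rec_s(G)\longrightarrow\Dec(G)
\]
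is a bijection, and it takes sandpile addition to $\boxplus$. Its inverse sends a decoration to its unique stable candidate of greatest weight.
\end{theorem}

\begin{proof}
The free decorations are the boxed vectors with sum zero and last entry zero. By Lemma~\ref{lem:sweep}, each class in $K(G)$ contains exactly one of them, and $\Bwd_0$ sends every member of the class to it. The first two assertions now follow from Proposition~\ref{prop:dhar}.

By Lemmas~\ref{lem:sweep} and~\ref{lem:splice}, every candidate of $a$ is equivalent to $a$. The same lemmas show that every stable configuration equivalent to $a$ is a candidate, because $d_0=\ell$, $d_n=m$ and $d_v\le w_v$ for $0<v<n$. By Lemma~\ref{lem:heavy}, the recurrent one is strictly heavier than the other stable candidates.
\end{proof}

The bijection and the sum $\boxplus$ take $O(n)$ arithmetic operations. The inverse takes $O(n^2)$: one records the weight and stability of the relevant part of at most $m+\ell$ sweeps, and compares at most $m\ell$ pairs. The theorem also gives a bijective explanation of the formula
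\begin{equation}\label{eq:order}
|K(G)|=|\Rec_s(G)|=w_1w_2\cdots w_{n-1}.
\end{equation}

\begin{example}\label{ex:inverse}
For the graph of Example~\ref{ex:shape} and the sink $0$, the candidates of $a=(0,0,2,0,1,0,1)$ are
\begin{gather*}
(0,0,2,0,1,0,1,0),\qquad(0,0,2,0,2,0,2,1),\\
(0,0,0,1,0,0,3,2),\qquad(0,0,1,2,1,1,0,3).
\end{gather*}
Their weights are $4,7,6,8$. The last one, which is the configuration of Example~\ref{ex:sweep}, is therefore recurrent, and the other three are not.
\end{example}

\begin{remark}
In \cite{dsss} the weight of a recurrent configuration is the sum of its decorations plus a constant. No bijection with $\Dec(G)$ can keep this feature. For the shape $(2,2)$, three of the four recurrent configurations have the same weight, while the free decorations have sums $0,1,1,2$.
\end{remark}

\subsection{A cyclic lemma}

Here the sink is $0$. For this subsection only, regard $n$ as mixed if $n-1$ is mixed, and put $w_n=m+1$ in that case and $w_n=m$ otherwise. Let $\mathcal B$ be the set of configurations with $c_v<w_v$ for all $1\le v\le n$. For a Ferrers graph, $\mathcal B$ is the set of all stable configurations.

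A \emph{run} is a maximal interval $I\subseteq[1,n]$ of vertices of one type. Any permutation of a run is an automorphism of $G$, and $w_v$ has a constant value $w_I$ on $I$. A configuration is \emph{sorted} if it is weakly increasing on each run.

\begin{corollary}\label{cor:cyclic}
Each class in $K(G)$ contains exactly $w_n$ members of $\mathcal B$, one for each value of $c_n$. Their weights are distinct, and the heaviest stable one is the recurrent one. The number of sorted recurrent configurations is
\[
\frac1{w_n}\prod_{\text{runs }I}\binom{w_I+|I|-1}{|I|}.
\]
\end{corollary}

\begin{proof}
The members of $\mathcal B$ equivalent to $D$ are the vectors $\Bwd_t(D)$ with $0\le t<w_n$. Two of equal weight have the same entry at $0$, and so coincide by the forward case of Lemma~\ref{lem:sweep}. Since $\mathcal B$ contains all stable configurations, Lemma~\ref{lem:heavy} identifies the recurrent one.

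Send $c\in\mathcal B$ to the recurrent configuration in its class, together with the rank of $c$ by weight among the members of $\mathcal B$ in that class. This is a bijection $\mathcal B\to\Rec_0(G)\times[1,w_n]$. Permutations within runs preserve $\mathcal B$, equivalence, weight and recurrence. So the bijection commutes with them, the action on $[1,w_n]$ being trivial. Each orbit contains one sorted configuration, and the displayed product of binomial coefficients counts the orbits on $\mathcal B$.
\end{proof}

\begin{example}
The shape $(5,3,3,2)$ has runs $\{1,2\}$, $\{3,4\}$, $\{5\}$, $\{6\}$, $\{7,8\}$. Of its $216$ recurrent configurations, $\frac14\cdot1\cdot6\cdot3\cdot2\cdot10=90$ are sorted. For a rectangle the corollary gives the Narayana number $\frac1m\binom{\ell+m-2}{m-1}\binom{\ell+m-1}{\ell}$, as in \cite{addl,dlb}. For a complete graph it gives the Catalan number $\frac1{n+1}\binom{2n}n$, and for a complete split graph with the sink in the clique it gives the count in \cite{ddl}.
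\end{example}

\section{The group of recurrent configurations}\label{sec:group}

Because of the carries, $K(G)$ need not be the direct sum of the groups $\ZZ/w_v\ZZ$. We now show that, one prime at a time, the only change is that certain pairs of consecutive factors fuse.

\begin{definition}
A gap $q\in[1,n-2]$ is a \emph{turn} if the vertices $q$ and $q+1$ have different types. For a prime $p$, it is a \emph{$p$-turn} if in addition $p$ divides both $w_q$ and $w_{q+1}$. If $q$ is a turn, let $u_q$ be the largest divisor of $w_{q+1}$ all of whose prime factors divide $w_q$. For all other gaps let $u_q=1$.
\end{definition}

In a Ferrers diagram the turns are corners of the south-east border. We write $A_p$ for the Sylow $p$-subgroup of a finite abelian group $A$.

\begin{theorem}\label{thm:group}
Let $G$ be a thread block and $p$ a prime. The pairs $\{q,q+1\}$, where $q$ is a $p$-turn, are disjoint. If $S$ is the set of vertices of $[1,n-1]$ in no such pair, then
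\begin{equation}\label{eq:local}
K(G)_p\ \cong\ \bigoplus_{p\text{-turns }q}(\ZZ/w_qw_{q+1}\ZZ)_p\ \oplus\ \bigoplus_{v\in S}(\ZZ/w_v\ZZ)_p .
\end{equation}
Consequently
\begin{equation}\label{eq:global}
K(G)\ \cong\ \bigoplus_{v=1}^{n-1}\ZZ\Big/\frac{w_vu_v}{u_{v-1}}\ZZ .
\end{equation}
\end{theorem}

\begin{proof}
Let $\Lambda$ be the ring of rational numbers with denominator prime to $p$, and let $P=\Lambda^V/L\Lambda^V$. Write $e_v\in P$ for the class of the unit vector at $v$. Then $K(G)_p$ is the submodule of classes with sum zero, and it is generated by the elements $e_v-e_0$. The tuple $e=(e_v)_{v\in V}$ satisfies $Le=0$.

For a gap $q$ put $\xi_q=X_q(e)$, $\eta_q=Y_q(e)$, $m_q=|R\cap[0,q]|$ and $\ell_q=|C\cap[q+1,n]|$. The edges crossing the gap join each of these $m_q$ rows to each of these $\ell_q$ columns. Summing the relations $(Le)_v=0$ over $v\le q$ therefore gives
\begin{equation}\label{eq:cut}
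\ell_q\xi_q=m_q\eta_q .
\end{equation}
Let $\lambda_v(x,y)=[v\in C]x+[v\in R]y$. By \eqref{eq:Z} and \eqref{eq:L}, for $0<v<n$ and $q\in\{v-1,v\}$,
\begin{equation}\label{eq:vertex}
w_ve_v=\lambda_v(\xi_q,\eta_q),\qquad w_v=\lambda_v(m_q,\ell_q).
\end{equation}
At a turn $q$, the forms $\lambda_q$ and $\lambda_{q+1}$ are two different members of $\{x,y,x+y\}$, so their coefficient matrix has determinant $\pm1$.

Call a gap $q$ \emph{singular} if $p$ divides both $m_q$ and $\ell_q$, and \emph{regular} otherwise. By \eqref{eq:vertex} and the last observation, the $p$-turns are exactly the singular turns. The gaps $0$ and $n-1$ are regular, since $m_0=\ell_{n-1}=1$. From one gap to the next at least one of $m_q,\ell_q$ changes by $1$, so two consecutive gaps are never both singular. This proves the disjointness.

For a regular gap $q$, put $z_q=\xi_q/m_q$ if $p\nmid m_q$, and $z_q=\eta_q/\ell_q$ otherwise. Then $z_q$ has sum $1$, and $z_0=e_0$. By \eqref{eq:cut} and \eqref{eq:vertex},
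\begin{equation}\label{eq:z}
\xi_q=m_qz_q,\qquad \eta_q=\ell_qz_q,\qquad w_ve_v=w_vz_q,
\end{equation}
the last equation holding for $v\in\{q,q+1\}\cap[1,n-1]$.

The regular gaps cut $[1,n-1]$ into pieces of one or two vertices. To each piece we attach elements of $K(G)_p$.
\begin{enumerate}
\item[(i)] For a piece $\{v\}$, take $z_v-z_{v-1}$. By \eqref{eq:z} it is annihilated by $w_v$.
\item[(ii)] For a piece $\{q,q+1\}$ where $q$ is not a turn, take $e_q-z_{q-1}$ and $z_{q+1}-z_{q-1}$. Here $\lambda_q=\lambda_{q+1}$, so $w_q=w_{q+1}$ and
\[
w_qz_{q-1}=w_qe_q=w_qe_{q+1}=w_qz_{q+1}.
\]
Both elements are thus annihilated by $w_q$.
\item[(iii)] For a piece $\{q,q+1\}$ where $q$ is a turn, take $z_{q+1}-z_{q-1}$. It is annihilated by $w_qw_{q+1}$, because
\begin{align*}
w_qw_{q+1}(z_{q+1}-z_{q-1})
&=w_q\lambda_{q+1}(\xi_q,\eta_q)-w_{q+1}\lambda_q(\xi_q,\eta_q)\\
&=\pm(m_q\eta_q-\ell_q\xi_q)=0 .
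\end{align*}
\end{enumerate}
Let $H$ be the submodule generated by all these elements. It is a quotient of the right-hand side of \eqref{eq:local}.

We claim that $\xi_q\equiv m_qe_0$ and $\eta_q\equiv\ell_qe_0$ modulo $H$, for every gap $q$. All the $z_q$ are congruent to $z_0=e_0$, so for regular gaps this follows from \eqref{eq:z}. For the singular gap in a piece of kind (ii), we have $e_q\equiv e_0$, and the claim follows from the claim for $q-1$ by \eqref{eq:step}. For the singular gap in a piece of kind (iii), equations \eqref{eq:vertex} and \eqref{eq:z} show that both $\lambda_q$ and $\lambda_{q+1}$ vanish modulo $H$ at $(\xi_q-m_qe_0,\ \eta_q-\ell_qe_0)$. Their determinant is $\pm1$, so the claim holds here too.

By \eqref{eq:step}, and since $e_n=\eta_{n-1}$, the claim gives $e_v\equiv e_0$ for all $v$. Hence $H=K(G)_p$. The two sides of \eqref{eq:local} have the same order by \eqref{eq:order}, so they are isomorphic, and the elements in (i)--(iii) generate the cyclic summands.

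Finally, the power of $p$ in $u_q$ is that in $w_{q+1}$ if $q$ is a $p$-turn, and is $1$ otherwise. So for every $p$ the Sylow $p$-subgroup of the right-hand side of \eqref{eq:global} is the right-hand side of \eqref{eq:local}.
\end{proof}

\begin{example}
In Example~\ref{ex:shape} the turns are $2,4,5,6$, and $u_4=3$, $u_6=4$, while all other $u_q$ are $1$. The factors in \eqref{eq:global} have orders $1,1,3,9,1,8,1$, so $K(G)\cong\ZZ/3\ZZ\oplus\ZZ/72\ZZ$. A rectangle with $m,\ell\ge2$ has a single turn, and we recover Lorenzini's result \cite{lor},
\[
K(K_{m,\ell})\cong(\ZZ/\ell\ZZ)^{m-2}\oplus\ZZ/m\ell\ZZ\oplus(\ZZ/m\ZZ)^{\ell-2}.
\]
\end{example}

For a threshold graph, the numbers $w_1,\dots,w_{n-1}$ together with $0$ and $n+1$ are the eigenvalues of $L$ \cite{merris}. Each vertex in $[1,n-1]$ is then a pure row or mixed, so by \eqref{eq:vertex} the turns are the gaps with $w_q\ne w_{q+1}$. Theorem~\ref{thm:group} thus solves the problem studied in \cite{chr} in the following form.

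\begin{corollary}\label{cor:threshold}
Let $G$ be any connected threshold graph, with vertices $0,\dots,n$ in the order of their creation, and let $p$ be a prime. In the list of eigenvalues $w_1,\dots,w_{n-1}$, replace every two consecutive unequal multiples of $p$ by their product. Then $K(G)_p$ is the direct sum of the groups $(\ZZ/k\ZZ)_p$ over the entries $k$ of the new list.
\end{corollary}

\begin{example}
For $n=6$, $R=[0,5]$ and $C=\{2,4,6\}$ the list is $3,5,2,6,1$. The only fusion is that of $2$ and $6$ for $p=2$, so $K(G)\cong\ZZ/3\ZZ\oplus\ZZ/60\ZZ$.
\end{example}

\begin{remark}
The connected graphs of linear rank-width one are the chains of thread blocks glued at single vertices \cite{afp,ganian}. Gluing two graphs at a vertex takes the direct sum of their sandpile groups, as one sees by placing the sink there. So Theorem~\ref{thm:group} determines the group for all of these graphs.
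\end{remark}

\section{Which graphs have free decorations?}\label{sec:converse}

\subsection{A converse to the classification}

Theorem~\ref{thm:main} rests on the fact that a box of configurations meets each class exactly once. Every graph has some box with this property, by the Hermite normal form, but its sides may nearly all have size $1$. We show that if at most one side has size $1$, then the boxes of Section~\ref{sec:class} are the only examples. The tool is the theorem by which Haj\'os proved Minkowski's conjecture on cube tilings.

\begin{prop}[Haj\'os \cite{hajos}]\label{prop:hajos}
Let $g_1,\dots,g_r$, with $r\ge1$, be elements of a finite abelian group, and let $k_1,\dots,k_r\ge2$ be integers. Suppose that each element of the group has exactly one expression $\sum_ic_ig_i$ with $0\le c_i<k_i$. Then $k_ig_i=0$ for some~$i$.
\end{prop}

\begin{theorem}\label{thm:converse}
Let $G$ be any graph on $n+1$ vertices, with sink $s$. Let $(k_v)_{v\ne s}$ be positive integers, at most one of which equals $1$. The following are equivalent.
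\begin{enumerate}
\item[(a)] Each recurrent configuration is equivalent to exactly one configuration $c$ with $0\le c_v<k_v$ for all $v\ne s$.
\item[(b)] The vertices can be labeled so that $G$ is a thread block, $s=0$, $k_n=1$, and $k_v=w_v$ for $0<v<n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:sweep} shows that (b) implies (a). Assume (a). Let $g_v\in K(G)$ be the class of a single grain at $v$, with $g_s=0$, and let $r\in\{n-1,n\}$ be the number of vertices with $k_v\ge2$. If $r\ge1$, Proposition~\ref{prop:hajos} gives such a vertex with $k_vg_v=0$. By uniqueness of expressions, $g_v$ has order exactly $k_v$, and the remaining elements give unique expressions in $K(G)/\langle g_v\rangle$. Repeating this, we label these $r$ vertices $1,\dots,r$ so that $g_i$ has order $k_i$ modulo $\langle g_1,\dots,g_{i-1}\rangle$. The sink gets the label $0$, and the vertex left over, if there is one, gets the label $n$.

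For each $i\in[1,r]$, choose a homomorphism $K(G)\to\mathbb Q/\ZZ$ that vanishes on $g_1,\dots,g_{i-1}$ and sends $g_i$ to $1/k_i$. Let $h^i_v$ be the image of $g_v$. Since the columns of $L$ are zero in $K(G)$, we have
\begin{equation}\label{eq:harm}
Lh^i=0,\qquad h^i_v=0\ \text{ for }v<i,\qquad h^i_i=1/k_i\ne0 .
\end{equation}
If $r=n$, then $h^n$ is non-zero only at $n$, and $Lh^n=0$ fails at a neighbor of $n$. So $r=n-1$ and $k_n=1$.

Let $R=N(n)$, and let $C$ be the set of vertices that have a smaller neighbor. We prove by downward induction on $i$ that
\begin{equation}\label{eq:nbrs}
N(i)\cap[0,i)=R\cap[0,i)\qquad\text{for all }i\in C.
\end{equation}
This holds for $i=n$. Let $0<i<n$, assume it for all larger vertices, and put $\sigma=\sum_{j\in C,\,j>i}h^i_j$. For $v<i$, the equation $(Lh^i)_v=0$ reads
\begin{equation}\label{eq:sigma}
[v\in N(i)]\,h^i_i+[v\in R]\,\sigma=0 .
\end{equation}
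If $i\in C$, then taking $v$ to be a smaller neighbor of $i$ shows that $\sigma=-h^i_i\ne0$. Then \eqref{eq:sigma} gives $[v\in N(i)]=[v\in R]$ for every $v<i$, which completes the induction.

By \eqref{eq:nbrs}, vertices $i<j$ are adjacent exactly when $i\in R$ and $j\in C$. Every vertex has a neighbor, so $R\cup C=V$, and clearly $0\notin C$ and $n\notin R$. Thus $G$ is a thread block.

It remains to identify $k_i$ for $0<i<n$. Equation \eqref{eq:sigma} with $v=0$ gives $\sigma=-[i\in C]h^i_i$, and $(Lh^i)_i=0$ gives $d_ih^i_i=[i\in R]\sigma$. Hence $w_ih^i_i=0$, so $k_i$ divides $w_i$. By (a) and \eqref{eq:order}, $\prod k_i=|K(G)|=\prod w_i$. Therefore $k_i=w_i$ for each $i$.
\end{proof}

The sides $w_v$ are the degrees exactly when no vertex is mixed. So the cyclic lemma for stable configurations characterizes Ferrers graphs.

\begin{corollary}\label{cor:ferrers}
Let $G$ have minimum degree at least $2$, let $s$ be its sink, and let $t\ne s$ be a vertex. Each class in $K(G)$ contains exactly one stable configuration with no grain on $t$ if and only if $G$ is a Ferrers graph with top row $s$ and leftmost column $t$.
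\end{corollary}

The degree condition cannot be dropped. The triangle $s,t,v$ with a leaf attached at $v$ has sandpile group $\ZZ/3\ZZ$, generated by a grain at $v$. It therefore has the property in the corollary, but it is not bipartite.

\subsection{Decorations that move grains}

In Theorem~\ref{thm:converse} the decoration of a vertex counts grains placed on it. If it may instead count grains moved to it from another vertex, more graphs qualify.

Vertices $u\neq v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. A graph is \emph{distance-hereditary} if its connected induced subgraphs preserve distances. Bandelt and Mulder \cite{bm} showed that such a graph, if it has at least four vertices, has two disjoint pairs of twins, or a pair of twins and a leaf, or two leaves. In such a graph a twin of a leaf is a leaf. So for any sink $s$ there is a leaf other than $s$, or a pair of twins avoiding $s$. The same is clear for two or three vertices.

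We can therefore reduce a distance-hereditary graph to its sink by the following steps. Initially every vertex has mass $\mu_v=1$, and neighborhoods are taken in the current graph.
\begin{itemize}
\item Delete a leaf $v\ne s$ with neighbor $u$, and record $k=\mu_u$.
\item For twins $u,v\ne s$, record the total mass $k$ of $N(u)\cup N(v)$. Then delete $v$ and add $\mu_v$ to $\mu_u$.
\end{itemize}
Let $(u_i,v_i,k_i)$ be the data of the $i$-th step. Cherkashin, Petrov and Prozorov \cite{cpp} used leaves and twins to factor the spanning tree enumerator of these graphs. The same induction can be carried out in the sandpile group.

\begin{prop}\label{prop:dh}
Let $G$ be distance-hereditary, with any sink $s$, and let $e_v$ be the unit vector at $v$. Each recurrent configuration is equivalent to $\sum_ia_i(e_{v_i}-e_{u_i})$ for exactly one choice of integers $0\le a_i<k_i$. This gives a bijection $\Rec_s(G)\to\prod_i[0,k_i)$.
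\end{prop}

\begin{proof}
For positive integer masses $\mu$, let $K(G,\mu)$ be the abelian group with a generator $g_v$ and a relation $\rho_v=\sum_{z\in N(v)}\mu_z(g_v-g_z)$ for each $v\ne s$, where $g_s=0$. When all masses are $1$ this is $K(G)$.

Consider a step with data $(u,v,k)$, leading to masses $\mu'$ on $G-v$. Replace the generator $g_v$ by $y=g_v-g_u$. For a leaf, $\rho_v=ky$. For twins, replace $\rho_v$ by $\rho_v-\rho_u=ky$. In both cases, setting $y=0$ in the other relations gives the presentation of $K(G-v,\mu')$. The relation matrix is thus block triangular. By induction, $K(G,\mu)$ is finite of order $k\,|K(G-v,\mu')|$, and so $y$ generates a subgroup of order $k$ with quotient $K(G-v,\mu')$. The proposition follows by induction and Proposition~\ref{prop:dhar}.
\end{proof}

In this wider setting we have no counterpart of the explicit inverse in Theorem~\ref{thm:main} or of the closed formula in Theorem~\ref{thm:group}.

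\end{document}
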